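\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\def\cP{\mathscr{P}}
\def\cQ{\mathscr{Q}}
\def\cR{\mathscr{R}}
\def\BC{\mathbb{C}}
\def\BQ{\mathbb{Q}}
\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\def\sH{\mathsf{H}}
\def\sS{\mathsf{S}}
\def\sT{\mathsf{T}}
\def\sU{\mathsf{U}}
\def\add{\operatorname{add}}
\def\Costab{\operatorname{Costab}}
\def\All{\operatorname{Costab}_{\mathrm{all}}}
\def\Stab{\operatorname{Stab}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Imag{\operatorname{Im}}
\def\K{\operatorname{K}}
\def\Ksp{\K_0^{\mathrm{split}}}
\def\Kb{\mathsf{K}^{\mathrm{b}}}
\def\Db{\mathsf{D}^{\mathrm{b}}}
\def\fmod{\operatorname{mod}}
\def\proj{\operatorname{proj}}
\def\rank{\operatorname{rank}}

\newtheorem{Lemma}{Lemma}[section]
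\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[The space of all co-stability conditions]{The space of all co-stability conditions on a triangulated category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Co-slicing, co-stability condition, co-t-structure, silting object, tube domain}
\subjclass[2020]{18G80, 16E35}

\begin{abstract}
J\o rgensen and Pauksztello proved that, on a Krull-Schmidt triangulated category with finitely generated Grothendieck group, the co-stability conditions satisfying a separation condition (S) form a manifold.

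We drop all three assumptions. For any essentially small triangulated category, each component of the space of all co-stability conditions, with Bridgeland's topology, is homeomorphic to a convex set. We determine exactly when it is a manifold with boundary. This always happens if the category is Krull-Schmidt or if its Grothendieck group has finite rank, but not in general.

In particular, the manifold of J\o rgensen and Pauksztello is homeomorphic to a disjoint union of copies of $\BC^n$. For a finite dimensional algebra, we identify it with an open part of Bridgeland's stability manifold.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Co-stability conditions stand to bounded co-t-structures as Bridgeland's stability conditions \cite{B} stand to bounded t-structures. They were introduced by J\o rgensen and Pauksztello, whose main result \cite[thm.\ A]{JP1} produces a topological manifold $\Costab(\sT)$ from a triangulated category $\sT$. It has three assumptions: $\sT$ is Krull-Schmidt, $\K_0(\sT)$ is finitely generated, and the co-stability conditions satisfy
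\begin{itemize}
\item[(S)] there are no non-zero morphisms between non-isomorphic indecomposable semistable objects of the same phase.
\end{itemize}

The last assumption is a serious one. The deformation result behind the theorem fails without it \cite[sec.\ 11]{JP1}, yet for the perfect complexes over a Brauer tree algebra with at least two simple modules, no co-stability condition satisfies it \cite[sec.\ 3]{D}. The theorem also leaves open the global shape of the manifold.

We study the space $\All(\sT)$ of all co-stability conditions on an arbitrary $\sT$. Its topology is defined as in \cite[sec.\ 6]{B}, and agrees with the one in \cite{JP1} for the categories considered there. Our main theorem involves a finiteness condition (F), see Definition \ref{def:F}, which turns out to be necessary and sufficient for obtaining a manifold with boundary.

{\bf Theorem A. }
{\em
Let $\sT$ be an essentially small triangulated category.
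\begin{enumerate}
\item Each connected component of $\All(\sT)$ is open and homeomorphic to a convex subset of a Banach space. In particular, it is contractible.

\item Condition (F) holds at every point of a component or at none. If it holds, the component is homeomorphic to a finite dimensional convex polyhedron or to an infinite dimensional Hilbert space. If it fails, no non-empty open subset of the component is a manifold with boundary, even one modelled on a Banach space.

\item Condition (F) always holds if $\sT$ is Krull-Schmidt, and also if $\K_0(\sT)$ has finite rank $n$. In either case $\All(\sT)$ is therefore a manifold with boundary. In the second case its components have dimension at most $2n$.
\end{enumerate}
}

Condition (F) can fail; see Example \ref{exa:Cantor}. So (S) can be removed together with either of the other two assumptions, but the manifold statement does not survive the removal of all three. Contractibility does.

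For Krull-Schmidt categories we can write down the components, and this reveals the geometric meaning of (S).

{\bf Theorem B. }
{\em
Let $\sT$ be Krull-Schmidt. Logarithms of central charges identify each component of $\All(\sT)$ with a tube
\[
  \Omega = \{\, w \in w^0 + \ell^{\infty}(J,\BC) \mid \Imag(w_j - w_l) \geq \pi h_{jl} \mbox{ for } j \neq l \,\},
\]
where $J$ indexes a basis of $\K_0(\sT)$ and $h_{jl} \in \BZ \cup \{-\infty\}$. If $J$ is infinite, then $\Omega$ is homeomorphic to a Hilbert space.

If $|J| = n$ is finite, then the components correspond bijectively to the basic silting objects, taken up to shifting each indecomposable summand separately. Condition (S) holds precisely on the interior of $\Omega$ in $\BC^n$. In particular, $\Costab(\sT)$ is homeomorphic to a disjoint union of copies of $\BC^n$.
}

Finally, for algebras the analogy with stability conditions becomes an identification.

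{\bf Theorem C. }
{\em
Let $\Lambda$ be a finite dimensional algebra over a field, with $n$ simple modules. Then $\All\big(\Kb(\proj\Lambda)\big)$ is homeomorphic to the space of locally-finite stability conditions on $\Db(\fmod\Lambda)$ which have exactly $n$ stable objects up to isomorphism and shift. This restricts to a holomorphic open embedding
\[
  \Costab\big(\Kb(\proj\Lambda)\big) \hookrightarrow \Stab\big(\Db(\fmod\Lambda)\big).
\]
}

{\em Relation to earlier work. }
The global results on $\Costab(\sT)$ known to us concern particular categories. Apart from \cite{D}, it is $\BC$ for categories generated by a $w$-spherical object with $w \leq 0$ \cite[thm.\ 10.1]{JP1}, and it is $\BZ$ copies of $\BC^2$ for the Kronecker algebra \cite[thm.\ 8.7]{JP2}. Theorem B shows that the answer always has this form.

Two ideas are taken from \cite{JP1}: filtrations can be reordered, as in the proof of \cite[prop.\ 8.4]{JP1}, and a semistable object splits with respect to any nearby co-slicing, as in the proof of \cite[prop.\ 6.2]{JP1}. However, we do not deform the central charge. We separate a co-stability condition into phases and masses, and interpolate linearly in each. Condition (F) is close in spirit to the triangulating idempotents of \cite{BHKP}, and the stability conditions in Theorem C are similar to the `pure' ones attached to exceptional collections in \cite{L}. Hilbert spaces are recognised by a theorem of Klee, Dobrowolski, Toru\'{n}czyk, Banakh and Cauty \cite{BC}, and Theorem C rests on the correspondences of Koenig and Yang \cite{KY}.

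{\em Further remarks and setup. }
Manifolds may have components of different dimensions and need not be second countable. Infinite dimensional ones are modelled on Banach spaces; we do not consider incomplete model spaces. A convex polyhedron is a finite intersection of closed half spaces and need not be bounded.

Section \ref{sec:filtrations} develops the basic properties of co-slicings without assumptions on $\sT$. Sections \ref{sec:convexity} and \ref{sec:masses} deal with phases and masses, and prove Theorem A(i). Sections \ref{sec:F} and \ref{sec:manifold} prove the rest of Theorem A and locate the boundary. Theorems B and C are proved in Sections \ref{sec:KS} and \ref{sec:Stab}. Section \ref{sec:examples} has examples showing that the results are sharp.

\begin{Setup}
\label{set:blanket}
From now on, $\sT \neq 0$ is an essentially small triangulated category with suspension $\Sigma$. We do not assume that idempotents split.
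\end{Setup}

Subcategories are full, contain $0$, and are closed under isomorphisms. We write $\sA * \sB$ for the objects $t$ occurring in a distinguished triangle $a \rightarrow t \rightarrow b$ with $a \in \sA$, $b \in \sB$; this operation is associative. The symbol $\bigoplus_{\lambda} \sA_{\lambda}$ denotes the subcategory of finite direct sums of objects from the $\sA_{\lambda}$, with no orthogonality implied. Recall that a split monomorphism or epimorphism in $\sT$ always has a complement, given by its cone or co-cone.

\section{Filtrations and direct sums}
\label{sec:filtrations}

This section gives a criterion for recognising co-slicings and extends some results of \cite[sec.\ 3]{JP1} to Setup \ref{set:blanket}. The following is \cite[defs.\ 3.1 and 6.1]{JP1}.

\begin{Definition}
A co-slicing $\cQ$ is a family of subcategories $\cQ(\varphi)$, $\varphi \in \BR$, closed under finite direct sums, such that:
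\begin{itemize}
\item[(C1)] $\cQ(\varphi+1) = \Sigma\cQ(\varphi)$.
\item[(C2)] $\sT\big(\cQ(\varphi),\cQ(\psi)\big) = 0$ for $\varphi < \psi$.
\item[(C3)] Each object lies in $\cQ(\varphi_1) * \cdots * \cQ(\varphi_p)$ for some $\varphi_1 < \cdots < \varphi_p$.
\item[(C4)] Each $\cQ(\varphi)$ is closed under direct summands.
\end{itemize}
Objects of $\cQ(\varphi)$ are called $\cQ$-semistable of phase $\varphi$. For an interval $I$, the closure of $\bigcup_{\varphi \in I}\cQ(\varphi)$ under extensions and summands is denoted by $\cQ(I)$.

A co-stability condition $(Z,\cQ)$ consists of a co-slicing and a homomorphism $Z : \K_0(\sT) \rightarrow \BC$, the central charge, with $Z(q) \in \BR_{>0}\exp(i\pi\varphi)$ for $0 \neq q \in \cQ(\varphi)$.
\end{Definition}

By (C2), a non-zero semistable object has only one phase.

\begin{Lemma}
\label{lem:recognition}
Let the subcategories $\cQ(\varphi)$ be closed under finite direct sums and satisfy (C1), (C2), and the following.
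\begin{itemize}
\item[(C3$'$)] Each object is an iterated extension of objects from the $\cQ(\varphi)$.
\item[(C4$'$)] If $q$ and $q \oplus q'$ are in $\cQ(\varphi)$, then so is $q'$.
\end{itemize}
Then $\cQ$ is a co-slicing. Moreover, if $t \neq 0$ is written as in (C3) with $p$ minimal, then
\begin{equation}
\label{equ:ends}
  \sT\big(\cQ(\varphi_1),t\big) \neq 0 \;\; \mbox{ and } \;\; \sT\big(t,\cQ(\varphi_p)\big) \neq 0.
\end{equation}
\end{Lemma}

\begin{proof}
Condition (C3): If $\varphi \geq \psi$ then $\sT\big(\cQ(\psi),\Sigma\cQ(\varphi)\big) = 0$. Hence $\cQ(\varphi) * \cQ(\psi) \subseteq \cQ(\psi) * \cQ(\varphi)$ and $\cQ(\varphi) * \cQ(\varphi) = \cQ(\varphi)$. So the factors in (C3$'$) can be sorted and those of equal phase merged.

Cancellation: Set $\sE_p = \cQ(\varphi_1) * \cdots * \cQ(\varphi_p)$ with $\varphi_1 < \cdots < \varphi_p$, and $\sE_0 = 0$. We claim that if $u = t \oplus q$ is in $\sE_p$ and $q \in \cQ(\psi)$, then $t \in \sE_p$. Use induction on $p$; we can assume $p > 0$ and $q \neq 0$. Choose a distinguished triangle
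\[
  u' \stackrel{\alpha}{\longrightarrow} u \stackrel{\beta}{\longrightarrow} q_p
\]
with $u' \in \sE_{p-1}$ and $q_p \in \cQ(\varphi_p)$. Let $\iota : q \rightarrow u$ and $\gamma : u \rightarrow q$ be the inclusion and projection.

If $\psi < \varphi_p$ then $\beta\iota = 0$, so $\iota = \alpha\iota'$ with $\iota'$ a split monomorphism. Its cone $t'$ is in $\sE_{p-1}$ by induction. The octahedral axiom gives a distinguished triangle $t' \rightarrow t \rightarrow q_p$, so $t \in \sE_p$.

If $\psi \geq \varphi_p$ then $\gamma\alpha = 0$, so $\gamma = \gamma'\beta$ with $\gamma' : q_p \rightarrow q$ a split epimorphism. Since $\gamma' \neq 0$ we have $\psi = \varphi_p$, and the co-cone $q'$ of $\gamma'$ is in $\cQ(\varphi_p)$ by (C4$'$). The octahedral axiom gives a distinguished triangle $u' \rightarrow t \rightarrow q'$, so again $t \in \sE_p$.

Equation \eqref{equ:ends}: Take a distinguished triangle $u' \rightarrow t \rightarrow q_p$ with $u' \in \sE_{p-1}$ and $q_p \in \cQ(\varphi_p)$. If the second morphism were zero, then $u' \cong t \oplus \Sigma^{-1}q_p$ and cancellation would give $t \in \sE_{p-1}$, against minimality. Similarly, take a distinguished triangle $q_1 \rightarrow t \rightarrow e$ with $q_1 \in \cQ(\varphi_1)$ and $e \in \cQ(\varphi_2) * \cdots * \cQ(\varphi_p)$. If the first morphism were zero, then $e \cong t \oplus \Sigma q_1$, with the same contradiction.

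Condition (C4): If $t \neq 0$ is a summand of an object of $\cQ(\varphi)$, then \eqref{equ:ends} and (C2) give $\varphi \leq \varphi_1 \leq \varphi_p \leq \varphi$. Hence $t \in \cQ(\varphi)$.
\end{proof}

\begin{Lemma}
\label{lem:interval}
Let $\cQ$ be a co-slicing and $I$ a non-empty interval. An object $t$ is in $\cQ(I)$ if and only if $\sT\big(\cQ(\varphi),t\big) = 0$ for all $\varphi$ strictly below $I$ and $\sT\big(t,\cQ(\varphi)\big) = 0$ for all $\varphi$ strictly above $I$.

If $I \subseteq \;]a,a+1]$ for some $a$, then $\cQ(I) = \bigoplus_{\varphi \in I}\cQ(\varphi)$.
\end{Lemma}

\begin{proof}
The vanishing is necessary by (C2). If it holds and $t \neq 0$, then \eqref{equ:ends} shows that a shortest filtration of $t$ has all its phases in $I$, so $t \in \cQ(I)$. When $I \subseteq \;]a,a+1]$, these phases differ by less than $1$, so the triangles of the filtration split one after the other by (C1) and (C2).
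\end{proof}

\begin{Lemma}
\label{lem:triangular}
Let $\sA_{\lambda}$ be subcategories closed under finite direct sums and summands, indexed by a totally ordered set, with $\sT(\sA_{\lambda},\sA_{\mu}) = 0$ for $\lambda < \mu$. Set $\sA = \bigoplus_{\lambda}\sA_{\lambda}$.
\begin{enumerate}
\item In a decomposition $a = \bigoplus a_{\lambda}$ with $a_{\lambda} \in \sA_{\lambda}$, the $a_{\lambda}$ are unique up to isomorphism.
\item If $a$ and $a \oplus t$ are in $\sA$, then so is $t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Morphisms between such direct sums are triangular matrices, so passing to a diagonal entry respects composition. This gives (i).

For (ii), write $a = \bigoplus a_{\lambda}$ and $a \oplus t = \bigoplus b_{\lambda}$. The diagonal entries of the projection $\gamma : a \oplus t \rightarrow a$ are split epimorphisms. So we can write $b_{\lambda} = a_{\lambda} \oplus k_{\lambda}$ with $k_{\lambda} \in \sA_{\lambda}$ in such a way that these entries are the projections. The restriction of $\gamma$ to $\bigoplus a_{\lambda}$ is then unitriangular, hence invertible. Therefore the kernel $t$ of $\gamma$ is isomorphic to $\bigoplus k_{\lambda}$.
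\end{proof}

\begin{Lemma}
\label{lem:K}
For each co-slicing $\cQ$, the inclusions induce an isomorphism
\[
  \bigoplus_{0 < \varphi \leq 1}\Ksp\big(\cQ(\varphi)\big) \stackrel{\sim}{\rightarrow} \K_0(\sT).
\]
\end{Lemma}

\begin{proof}
The co-heart $\sC = \cQ\big(\,]0,1]\,\big)$ is closed under sums and summands, satisfies $\sT(\sC,\Sigma^k\sC) = 0$ for $k > 0$, and its shifts generate $\sT$ under extensions. So it is a silting subcategory. For any silting subcategory, $\Ksp(\sC) \rightarrow \K_0(\sT)$ is an isomorphism; see \cite[thm.\ 5.3.1]{Bo}, and \cite[thm.\ 3.3]{CLZZ} for a version valid in any essentially small triangulated category. Lemmas \ref{lem:interval} and \ref{lem:triangular}(i) identify $\Ksp(\sC)$ with the direct sum.
\end{proof}

\section{Convexity of the space of co-slicings}
\label{sec:convexity}

This section shows that each component of the space of co-slicings is isometric to a convex set. As in \cite[def.\ 4.1]{JP1}, but allowing the value $\infty$, set
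\[
  d(\cQ,\cR) = \inf\big\{\, \varepsilon > 0 \;\big|\; \cQ(\varphi) \subseteq \cR\big(\,[\varphi-\varepsilon,\varphi+\varepsilon]\,\big) \mbox{ for all } \varphi \,\big\}.
\]
By Lemma \ref{lem:interval}, we have $d(\cQ,\cR) \leq \varepsilon$ if and only if
\begin{equation}
\label{equ:d_Hom}
  \sT\big(\cQ(\varphi),\cR(\psi)\big) = 0 = \sT\big(\cR(\varphi),\cQ(\psi)\big) \;\mbox{ whenever } \psi > \varphi + \varepsilon.
\end{equation}
So $d$ is symmetric, and the same lemma shows that $d(\cQ,\cR) = 0$ implies $\cQ = \cR$. The triangle inequality is immediate from the definition.

\begin{Definition}
Set $\sS(\cQ) = \bigoplus_{\varphi \in \BR}\cQ(\varphi)$. Co-slicings $\cQ$ and $\cR$ are called compatible if $\sS(\cQ) = \sS(\cR)$.
\end{Definition}

By Lemma \ref{lem:triangular}(i), each $s \in \sS(\cQ)$ has an essentially unique decomposition into non-zero semistable objects of distinct phases. We call these the $\cQ$-parts of $s$ and denote the finite set of their phases by $\Phi_{\cQ}(s)$.

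\begin{Lemma}
\label{lem:compatible}
\begin{enumerate}
\item If $d(\cQ,\cR) < \frac{1}{2}$, then $\cQ$ and $\cR$ are compatible.
\item If $\cQ_1,\ldots,\cQ_k$ are compatible, then each object of $\sS(\cQ_1)$ is a finite direct sum of objects which are semistable for all the $\cQ_j$.
\item If $\cQ$ and $\cR$ are compatible, then
\[
  d(\cQ,\cR) = \sup\{\, |\varphi-\psi| \mid \cQ(\varphi) \cap \cR(\psi) \neq 0 \,\}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Lemma \ref{lem:interval} gives $\cQ(\varphi) \subseteq \sS(\cR)$ for each $\varphi$. Now use symmetry.

(ii) Decompose the object into $\cQ_1$-parts, each of these into $\cQ_2$-parts, and so on. By (C4), each step preserves the semistability obtained earlier.

(iii) By (ii) we have $\cQ(\varphi) = \bigoplus_{\psi}\big(\cQ(\varphi) \cap \cR(\psi)\big)$, which gives $\leq$. Applying \eqref{equ:d_Hom} to identity morphisms gives $\geq$.
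\end{proof}

\begin{Lemma}
\label{lem:segment}
Let $\cQ$ and $\cR$ be compatible and let $0 \leq \theta \leq 1$. Then
\[
  \cQ^{\theta}(\chi) = \bigoplus_{(1-\theta)\varphi + \theta\psi = \chi}\big(\cQ(\varphi) \cap \cR(\psi)\big)
\]
defines a co-slicing compatible with both. If $d(\cQ,\cR) < \infty$, then $d(\cQ,\cQ^{\theta}) \leq \theta\, d(\cQ,\cR)$.
\end{Lemma}

\begin{proof}
We apply Lemma \ref{lem:recognition}. Condition (C1) is clear. If $(1-\theta)\varphi + \theta\psi < (1-\theta)\varphi' + \theta\psi'$, then $\varphi < \varphi'$ or $\psi < \psi'$, and this gives (C2). Lemma \ref{lem:compatible}(ii) shows $\bigoplus_{\chi}\cQ^{\theta}(\chi) = \sS(\cQ)$, which gives (C3$'$) and compatibility. Condition (C4$'$) follows from Lemma \ref{lem:triangular}(ii) when the pairs $(\varphi,\psi)$ are ordered lexicographically. Finally, the phase of an object of $\cQ(\varphi) \cap \cR(\psi)$ has moved by $\theta|\varphi-\psi|$, so the estimate follows from Lemma \ref{lem:compatible}.
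\end{proof}

\begin{Proposition}
\label{pro:convex}
Fix a co-slicing $\cQ_0$, and let $P$ be the set of co-slicings compatible with $\cQ_0$ and at finite distance from it. Then $P$ is open, it is the connected component of $\cQ_0$, and it is isometric to a convex subset of a Banach space.
\end{Proposition}

\begin{proof}
For a function $x : P \rightarrow \BR$ and a finite non-empty set $G \subseteq P$, consider the condition
\begin{equation}
\label{equ:X}
  \bigcap_{\cQ \in G}\cQ\big(x(\cQ)\big) \neq 0.
\end{equation}
Let $X$ be the set of functions which satisfy it for all $G$.

Let $0 \neq s \in \sS(\cQ_0)$. In the compact space $\prod_{\cQ \in P}\Phi_{\cQ}(s)$, condition \eqref{equ:X} for a fixed $G$ defines a closed subset. It is non-empty by Lemma \ref{lem:compatible}(ii), and it shrinks as $G$ grows. So the product meets $X$. In particular, whenever $\cQ,\cR \in P$ and $\cQ(\varphi) \cap \cR(\psi) \neq 0$, there is $x \in X$ with $x(\cQ) = \varphi$ and $x(\cR) = \psi$. Lemma \ref{lem:compatible}(iii) now gives
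\[
  d(\cQ,\cR) = \sup_{x \in X}|x(\cQ) - x(\cR)|,
\]
so $\cQ \mapsto \big(x(\cQ) - x(\cQ_0)\big)_{x \in X}$ is an isometric embedding $P \rightarrow \ell^{\infty}(X,\BR)$.

For $\cQ,\cR \in P$, the co-slicing $\cQ^{\theta}$ of Lemma \ref{lem:segment} is in $P$. Taking $G = \{\cQ,\cR,\cQ^{\theta}\}$ in \eqref{equ:X} shows $x(\cQ^{\theta}) = (1-\theta)x(\cQ) + \theta x(\cR)$. Hence the image is convex and $P$ is connected. The sets of the form $P$ partition the space of co-slicings and are open by Lemma \ref{lem:compatible}(i), so they are its components.
\end{proof}

\section{Masses}
\label{sec:masses}

This section writes each component of $\All(\sT)$ as a product and proves Theorem A(i).

\begin{Definition}
\label{def:topology}
Following \cite[sec.\ 6]{B}, for $\sigma = (Z,\cQ)$ and a homomorphism $U : \K_0(\sT) \rightarrow \BC$, let $\|U\|_{\sigma} \in [0,\infty]$ be the supremum of $|U(q)|/|Z(q)|$ over non-zero $\cQ$-semistable $q$. The space $\All(\sT)$ consists of all co-stability conditions, and a neighbourhood basis of $\sigma$ is given by the sets
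\[
  B_{\varepsilon}(\sigma) = \{\, (W,\cR) \mid d(\cQ,\cR) < \varepsilon, \; \|W-Z\|_{\sigma} < \varepsilon \,\}.
\]
\end{Definition}

The proof of Theorem \ref{thm:product} confirms that this defines a topology.

\begin{Remark}
Let $\sT$ be Krull-Schmidt with $\K_0(\sT)$ finitely generated. By Lemma \ref{lem:K}, the indecomposable semistable objects with phases in $]0,1]$ give a finite basis of $\K_0(\sT)$, and $\|U\|_{\sigma}$ can be computed on them. So $\|\cdot\|_{\sigma}$ is a norm on $\Hom(\K_0(\sT),\BC)$, and we recover the product topology of \cite[def.\ 8.2]{JP1}. Example \ref{exa:Bergman} shows why the product topology is unsuitable in general.
\end{Remark}

\begin{Definition}
Let $\sS = \sS(\cQ)$. A real function $u$ on the isomorphism classes of $\sS$ is additive if $u(s \oplus s') = u(s) + u(s')$ and $u(\Sigma s) = u(s)$. It is a mass if, moreover, $u(s) > 0$ for $s \neq 0$. For masses $m$ and $m'$ we use Thompson's metric \cite{T},
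\[
  \rho(m,m') = \sup_{s \neq 0}\big|\log\big(m'(s)/m(s)\big)\big| \in [0,\infty].
\]
\end{Definition}

\begin{Lemma}
\label{lem:mass}
For a fixed co-slicing $\cQ$, the formula $Z(q) = m(q)\exp(i\pi\varphi)$ for $q \in \cQ(\varphi)$ gives a bijection between co-stability conditions $(Z,\cQ)$ and masses $m$ on $\sS(\cQ)$.
\end{Lemma}

\begin{proof}
Given $Z$, let $m(s)$ be the sum of $|Z(q)|$ over the $\cQ$-parts $q$ of $s$. This is a mass because the parts are unique and $|Z|$ respects direct sums within each $\cQ(\varphi)$. Given $m$, the formula for $0 < \varphi \leq 1$ defines a unique homomorphism $Z$ by Lemma \ref{lem:K}, and the formula then holds for all $\varphi$ by (C1). The constructions are mutually inverse.
\end{proof}

The point of the lemma is that compatible co-slicings have the same masses.

\begin{Setup}
\label{set:component}
Fix a co-stability condition $(Z_0,\cQ_0)$ with mass $m_0$. Set $\sS = \sS(\cQ_0)$ and let $P$ be as in Proposition \ref{pro:convex}. Let $E$ be the space of additive functions $u$ on $\sS$ for which $\|u\| = \sup_{s \neq 0}|u(s)|/m_0(s)$ is finite.
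\end{Setup}

Additivity passes to pointwise limits, so $E$ is a Banach space. By Lemma \ref{lem:K} it embeds linearly in $\Hom(\K_0(\sT),\BR)$.

\begin{Theorem}
\label{thm:product}
The component of $(Z_0,\cQ_0)$ in $\All(\sT)$ is open and homeomorphic to $P \times E$, with first coordinate $(Z,\cQ) \mapsto \cQ$.
\end{Theorem}

\begin{proof}
Let $\sigma = (Z,\cQ)$ and $(W,\cR)$ have compatible co-slicings and masses $m$, $m'$. For $0 \neq q \in \cQ(\varphi) \cap \cR(\psi)$ we have
\[
  \frac{W(q)}{Z(q)} = \frac{m'(q)}{m(q)}\exp\big(i\pi(\psi-\varphi)\big).
\]
By Lemma \ref{lem:compatible}(ii) and additivity, the suprema defining $\rho(m,m')$ and $\eta = \|W-Z\|_{\sigma}$ can both be computed on such objects $q$. Therefore
\[
  \eta \leq \exp\big(\rho(m,m') + \pi d(\cQ,\cR)\big) - 1,
\]
and $\rho(m,m') \leq -\log(1-\eta)$ if $\eta < 1$.

Consider the metric which equals $\max\{d,\rho\}$ on pairs with compatible co-slicings and $\infty$ on other pairs. By these estimates and Lemma \ref{lem:compatible}(i), each ball around $\sigma$ contains some $B_{\varepsilon}(\sigma)$ and vice versa. So this metric induces the topology of Definition \ref{def:topology}.

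By Lemma \ref{lem:mass}, the space $\All(\sT)$ is thus partitioned into open sets of the form $P \times M$, where $M$ is the set of masses $m$ with $\rho(m,m_0) < \infty$. Now
\[
  M = \{\, u \in E \mid \textstyle\inf_{s \neq 0}u(s)/m_0(s) > 0 \,\}
\]
is an open convex subset of $E$. Each $m \in M$ lies between two positive multiples of $m_0$, so $\rho$ induces the norm topology on $M$. If $g$ is the Minkowski functional of $M - m_0$, then $m_0 + v \mapsto v/\big(1-g(v)\big)$ is a homeomorphism $M \rightarrow E$. Since $P$ is connected, $P \times M$ is a component.
\end{proof}

Theorem A(i) follows from Theorem \ref{thm:product} and Proposition \ref{pro:convex}.

\section{Cuts and condition (F)}
\label{sec:F}

This section introduces condition (F), proves that it is necessary for having a manifold, and shows that it is automatic in the two cases of Theorem A(iii).

\begin{Definition}
\label{def:F}
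A cut of $\cQ(\varphi)$ is a pair $(\sA,\sB)$ of subcategories, closed under finite direct sums and summands, with $\cQ(\varphi) = \sA \oplus \sB$ and $\sT(\sA,\sB) = 0$. An object of $\cQ(\varphi)$ is uncut if, for every cut, it lies in $\sA$ or in $\sB$.

We say that $\cQ$, or $(Z,\cQ)$, satisfies condition (F) if each semistable object is a finite direct sum of uncut objects.
\end{Definition}

\begin{Lemma}
\label{lem:cut}
Let $\cQ \in P$.
\begin{enumerate}
\item For $\cR \in P$ and $\chi \in \BR$, the pair $\big(\cQ(\varphi) \cap \cR(\leq\chi),\, \cQ(\varphi) \cap \cR(>\chi)\big)$ is a cut.
\item For each cut $(\sA,\sB)$ of $\cQ(\varphi)$, there is $\cR \in P$ with $\sA \subseteq \cR(\varphi-1)$ and $\sB \subseteq \cR(\varphi)$.
\item An object of $\cQ(\varphi)$ is uncut if and only if it is semistable for every member of $P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Decompose objects of $\cQ(\varphi)$ into $\cR$-parts and use (C2) for $\cR$.

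(ii) Let $\cR$ be zero outside $\varphi + \BZ$, and for $k \in \BZ$ set
\[
  \cR(\varphi+k) = \Sigma^k\Big(\, \sB \,\oplus \bigoplus_{\varphi < \psi < \varphi+1}\cQ(\psi) \,\oplus\, \Sigma\sA \,\Big).
\]
Conditions (C1) and (C3$'$) are clear. Condition (C2) follows from (C2) for $\cQ$ and $\sT(\sA,\sB) = 0$, while (C4$'$) follows from Lemma \ref{lem:triangular}(ii). So $\cR$ is a co-slicing. It is compatible with $\cQ$ and $d(\cQ,\cR) \leq 1$.

(iii) If $q \in \cQ(\varphi)$ has at least two $\cR$-parts, then (i) with $\chi = \min\Phi_{\cR}(q)$ gives a cut such that $q$ has a non-zero summand on each side. The two sides intersect in $0$, so $q$ lies in neither. Conversely, if $q$ lies in neither side of a cut, then it has two $\cR$-parts for the co-slicing in (ii).
\end{proof}

So (F) says that each object of $\sS$ is a finite direct sum of objects which are semistable for every member of $P$. In particular, it holds for all members of $P$ or for none.

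\begin{Proposition}
\label{pro:meagre}
Suppose that (F) fails on $P$. Then there is $s \in \sS$ such that, for each integer $N$, the set
\[
  P_N = \{\, \cQ \in P \mid s \mbox{ has at most $N$ $\cQ$-parts} \,\}
\]
is closed and has empty interior in $P$.
\end{Proposition}

\begin{proof}
For $s \in \sS$ write $\nu(\cQ) = |\Phi_{\cQ}(s)|$. Given $\cQ,\cR \in P$, decompose $s$ into non-zero objects of $\cQ(\varphi) \cap \cR(\psi)$ for distinct pairs $(\varphi,\psi)$, and let $\mu$ be the number of pairs. For all but finitely many $\theta$, the numbers $(1-\theta)\varphi + \theta\psi$ are distinct, and then
\begin{equation}
\label{equ:generic}
  \nu(\cQ^{\theta}) = \mu \geq \max\{\nu(\cQ),\nu(\cR)\}.
\end{equation}

Suppose that $\nu$ is bounded and takes its maximum at $\cQ$. Then $\mu = \nu(\cQ)$ for every $\cR$, so each $\varphi$ occurs in only one pair. This means that the $\cQ$-parts of $s$ are semistable for every $\cR \in P$. Since (F) fails, we can therefore choose $s$ with $\nu$ unbounded.

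Given $\cQ$ and $N$, choose $\cR$ with $\nu(\cR) > N$. By \eqref{equ:generic} and Lemma \ref{lem:segment}, there are co-slicings $\cQ^{\theta} \notin P_N$ arbitrarily close to $\cQ$. So $P_N$ has empty interior.

If $2d(\cQ,\cR)$ is smaller than all gaps between elements of $\Phi_{\cQ}(s)$, then Lemma \ref{lem:compatible}(iii) shows that pairs with different $\varphi$ have different $\psi$. Hence $\nu(\cR) \geq \nu(\cQ)$, and the complement of $P_N$ is open.
\end{proof}

\begin{Proposition}
\label{pro:automatic}
If $\sT$ is Krull-Schmidt, or if $\K_0(\sT)$ has finite rank $n$, then every co-stability condition satisfies (F).
\end{Proposition}

\begin{proof}
The first case holds because indecomposable semistable objects are uncut.

In the second case, let $\cR \in P$. If $\cR(\psi) \neq 0$, then $m_0$ induces a non-zero homomorphism $\Ksp\big(\cR(\psi)\big) \rightarrow \BR$, so this group has positive rank. By Lemma \ref{lem:K} and (C1), each interval $]k,k+1]$ with $k \in \BZ$ contains at most $n$ such $\psi$. Given $s \in \sS$, choose an integer $L$ with $\Phi_{\cQ_0}(s) \subseteq [-L,L]$. If $d(\cQ_0,\cR) < 1$ then $\Phi_{\cR}(s) \subseteq \;]-L-1,L+1]$, so $s$ has at most $N = n(2L+2)$ $\cR$-parts. Thus $P_N$ has non-empty interior. As $s$ was arbitrary, (F) holds by Proposition \ref{pro:meagre}.
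\end{proof}

\section{The manifold of all co-stability conditions}
\label{sec:manifold}

This section describes $P$ by linear inequalities when (F) holds, and completes the proof of Theorem A.

Assume (F). For a function $y : P \rightarrow \BR$ set $\sU_y = \bigcap_{\cR \in P}\cR\big(y(\cR)\big)$, and let $Y$ be the set of $y$ with $\sU_y \neq 0$. Then $\sS = \bigoplus_{y \in Y}\sU_y$ and $\sU_{y+1} = \Sigma\sU_y$. If $\sT(\sU_y,\sU_z) \neq 0$ then $y \geq z$ pointwise. So Lemma \ref{lem:triangular} applies to the $\sU_y$, for any total order refining the pointwise order.

The set $I = \{\, y \in Y \mid 0 < y(\cQ_0) \leq 1 \,\}$ contains one element from each orbit $y + \BZ$. For $y,z \in I$ set
\[
  h_{yz} = \sup\{\, k \in \BZ \mid \sT(\sU_y,\Sigma^k\sU_z) \neq 0 \,\} \in \BZ_{\leq 0} \cup \{-\infty\}.
\]
Note that $h_{yy} = 0$.

\begin{Proposition}
\label{pro:polyhedron}
If (F) holds, then $\cR \mapsto \big(y(\cR)\big)_{y \in I}$ is an isometry from $P$ onto
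\[
  \Pi = \{\, f \in \ell^{\infty}(I,\BR) \mid f_y - f_z \geq h_{yz} \mbox{ for } y \neq z \,\}.
\]
Moreover, $\dim E \geq |I|$. If $I$ is finite, then $\Pi$ has non-empty interior in $\BR^I$.
\end{Proposition}

\begin{proof}
Each non-zero object of $\sS$ has a non-zero summand in some $\sU_y$. So Lemma \ref{lem:compatible}(iii) shows that the map takes values in $\ell^{\infty}(I,\BR)$ and is isometric. Its image lies in $\Pi$ by (C2).

Given $f \in \Pi$, set
\[
  \cR(\psi) = \bigoplus_{y \in I,\; k \in \BZ,\; f_y + k = \psi}\Sigma^k\sU_y.
\]
If $\sT(\Sigma^k\sU_y,\Sigma^l\sU_z) \neq 0$ then $l - k \leq h_{yz} \leq f_y - f_z$, which is (C2). Conditions (C1) and (C3$'$) are clear, and (C4$'$) holds by Lemma \ref{lem:triangular}(ii). So $\cR$ is a co-slicing compatible with $\cQ_0$. It is in $P$ because $f$ is bounded, and it maps to $f$.

For $y \in I$, let $u_y(s)$ be the total $m_0$-mass of the terms of $s$ lying in the $\sU_{y+k}$, $k \in \BZ$. This is well defined by Lemma \ref{lem:triangular}(i), and the $u_y$ are linearly independent elements of $E$.

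Finally, distinct $y,z \in I$ do not differ by a constant integer. So each inequality defining $\Pi$ is strict at some point of $\Pi$. If $I$ is finite, then all the inequalities are strict at an average of such points.
\end{proof}

\begin{Theorem}
\label{thm:manifold}
Consider the component of $(Z_0,\cQ_0)$ in $\All(\sT)$.
\begin{enumerate}
\item If (F) holds and $\dim E < \infty$, then it is homeomorphic to a convex polyhedron of dimension $|I| + \dim E \leq 2\dim E$. A point $(Z,\cQ)$ is on the boundary if and only if some $\cQ(\varphi)$ has a cut $(\sA,\sB)$ with $\sT(\sB,\sA) \neq 0$.
\item If (F) holds and $\dim E = \infty$, then it is homeomorphic to an infinite dimensional Hilbert space.
\item If (F) fails, then no non-empty open subset of it is homeomorphic to an open subset of a complete metric space.
\end{enumerate}
\end{Theorem}

\begin{proof}
In the first two cases the component is $\Pi \times E$ by Theorem \ref{thm:product} and Proposition \ref{pro:polyhedron}.

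(i) Only the description of the boundary remains. The point $(Z,\cQ)$ is on the boundary precisely when one of the inequalities defining $\Pi$ is an equality at $\cQ$. Equivalently, there are $y \neq z$ in $Y$ with $y(\cQ) = z(\cQ)$ and $\sT(\sU_y,\sU_z) \neq 0$.

Given such $y$ and $z$, choose $\cR \in P$ with $y(\cR) > z(\cR)$. Lemma \ref{lem:cut}(i) with $\chi = z(\cR)$ gives a cut with $\sU_z \subseteq \sA$ and $\sU_y \subseteq \sB$. Conversely, let a cut of $\cQ(\varphi)$ have $\sT(\sB,\sA) \neq 0$. Passing to summands, we find $b \in \sB \cap \sU_y$ and $a \in \sA \cap \sU_z$ with $\sT(b,a) \neq 0$. Then $y(\cQ) = z(\cQ) = \varphi$, and $y \neq z$ by Lemma \ref{lem:cut}(ii).

(ii) The set $\Pi \times E$ is closed and convex in a Banach space, and it is not locally compact. Every such set is homeomorphic to an infinite dimensional Hilbert space by \cite[thm.\ 3]{BC}.

(iii) By Proposition \ref{pro:meagre}, the component is the union of the countably many closed nowhere dense sets $P_N \times E$. Each open subset has a decomposition of the same kind, so the claim follows from Baire's theorem.
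\end{proof}

This proves Theorem A(ii). Theorem A(iii) follows from Proposition \ref{pro:automatic}, since $\dim E \leq n$ when $\K_0(\sT)$ has finite rank $n$.

\section{The Krull-Schmidt case}
\label{sec:KS}

This section proves Theorem B in a more precise form. Let $\sT$ be Krull-Schmidt and keep Setup \ref{set:component}.

Let $(c_j)_{j \in J}$ represent the indecomposable objects of the co-heart $\cQ_0\big(\,]0,1]\,\big)$. By Lemma \ref{lem:K} their classes form a basis of $\K_0(\sT)$. The indecomposable objects of $\sS$ are the $\Sigma^kc_j$, and these are pairwise non-isomorphic. Set
\[
  h_{jl} = \sup\{\, k \in \BZ \mid \sT(c_j,\Sigma^kc_l) \neq 0 \,\} \in \BZ_{\leq 0} \cup \{-\infty\}.
\]
If $(Z,\cQ)$ has mass $m$ and $\cQ$ is compatible with $\cQ_0$, then each $c_j$ is $\cQ$-semistable of some phase $\varphi_j$. Put $w_j = \log m(c_j) + i\pi\varphi_j$, so that $Z(c_j) = \exp(w_j)$. Let $w^0$ be the family obtained from $(Z_0,\cQ_0)$, and define $\Omega$ as in Theorem B.

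\begin{Theorem}
\label{thm:tube}
The map $(Z,\cQ) \mapsto w$ is a homeomorphism from the component of $(Z_0,\cQ_0)$ onto $\Omega$. If $J$ is infinite, $\Omega$ is homeomorphic to a Hilbert space. If $|J| = n$ is finite, then the following hold.
\begin{enumerate}
\item The dimension of $\Omega$ is $n + r$, where $r$ is the number of strongly connected components of the directed graph on $J$ with an arrow $j \rightarrow l$ when $\sT(c_j,c_l) \neq 0$.
\item A point satisfies (S) if and only if $w$ is interior to $\Omega$ in $\BC^n$, and if and only if the central charge map to $\Hom(\K_0(\sT),\BC)$ is a local homeomorphism at that point.
\item Sending the component to $\bigoplus_j c_j$ gives a bijection from the components of $\All(\sT)$ to the basic silting objects up to isomorphism and separate shifts of indecomposable summands.
\item $\Costab(\sT)$ is a disjoint union of convex tube domains, each homeomorphic to $\BC^n$. There is one for each class of silting objects with $r = n$.
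\end{enumerate}
\end{Theorem}

\begin{proof}
A co-slicing compatible with $\cQ_0$ is recovered from the $\varphi_j$ by
\[
  \cQ(\varphi) = \add\{\, \Sigma^kc_j \mid \varphi_j + k = \varphi \,\}.
\]
For an arbitrary real family $(\varphi_j)$, this formula satisfies (C1), (C3$'$) and (C4). It satisfies (C2) if and only if $\varphi_j - \varphi_l \geq h_{jl}$ for $j \neq l$, and then it is a co-slicing by Lemma \ref{lem:recognition}. By the Krull-Schmidt theorem, a mass is the same as an arbitrary family of positive numbers $m(c_j)$. In these coordinates, $d$ and $\rho$ are the supremum distances between the families $(\varphi_j)$ and between the families $(\log m(c_j))$. So the proof of Theorem \ref{thm:product} identifies the component with $\Omega$. We also get $E \cong \ell^{\infty}(J,\BR)$, so Theorem \ref{thm:manifold}(ii) applies when $J$ is infinite.

(i) The polyhedron of families $(\varphi_j)$ contains the origin. Near the origin, it agrees with the cone given by $\varphi_j \geq \varphi_l$ for each arrow $j \rightarrow l$. Points of the cone are constant on strongly connected components. The graph induced on these components has no oriented cycles, so the remaining inequalities can be made strict simultaneously. Hence the cone has dimension $r$. The real parts of the $w_j$ contribute $n$.

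(ii) Condition (S) fails precisely when there are $j \neq l$ and $k$ with $\varphi_j = \varphi_l + k$ and $\sT(c_j,\Sigma^kc_l) \neq 0$. This means that $\varphi_j - \varphi_l = h_{jl}$ for some $j \neq l$, that is, $w$ is not interior. The central charge map is the restriction to $\Omega$ of the local biholomorphism $w \mapsto \big(\exp(w_j)\big)_j$ of $\BC^n$. So it is a local homeomorphism exactly at the interior points.

(iii) As $J$ is finite, $d$ and $\rho$ are finite on compatible pairs. Two co-stability conditions are therefore in the same component if and only if their co-slicings are compatible, that is, if and only if their co-hearts have the same indecomposable objects up to shift. For surjectivity, let $c$ be silting. Then $\add c$ is the co-heart of a bounded co-t-structure \cite{MSSS}. By \cite[prop.\ 2.3]{JP1}, the formula $\cQ(k) = \add\Sigma^{k-1}c$ defines a co-slicing supported on $\BZ$. Counting indecomposable summands gives a mass on it.

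(iv) This follows from (i)--(iii), since a non-empty open convex subset of $\BC^n$ is homeomorphic to $\BC^n$.
\end{proof}

\section{Comparison with the stability manifold}
\label{sec:Stab}

This section proves Theorem C. Set $\sT = \Kb(\proj\Lambda)$ and $\sD = \Db(\fmod\Lambda)$. We give $\Costab(\sT)$ the complex structure supplied by Theorem \ref{thm:tube}(ii).

We use the following results of \cite[secs.\ 5--7]{KY}. For a basic silting object $c = c_1 \oplus \cdots \oplus c_n$ of $\sT$, the subcategory
\[
  \sH_c = \{\, x \in \sD \mid \sD(c,\Sigma^kx) = 0 \mbox{ for } k \neq 0 \,\}
\]
is the heart of a bounded t-structure, and $\sD(c,-)$ is an equivalence $\sH_c \rightarrow \fmod\End(c)$. This gives a bijection from basic silting objects to bounded t-structures whose hearts have finite length. It is an isomorphism of partially ordered sets, where silting objects are ordered by inclusion of the extension closures of $\bigcup_{k \geq 0}\Sigma^k\add c$, and t-structures by inclusion of the extension closures of $\bigcup_{k \geq 0}\Sigma^k\sH_c$.

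Let $s_j \in \sH_c$ be the simple object corresponding to $c_j$. Then $\sD(c_l,\Sigma^ks_j) = 0$ unless $l = j$ and $k = 0$, and $\sD(c_j,s_j)$ is simple over $\End(c_j)$.

\begin{proof}[Proof of Theorem C]
The map: By \cite[prop.\ 6.3]{JP1}, a co-stability condition $(Z,\cQ)$ amounts to a basic silting object $c$ and numbers $Z(c_j) = m_j\exp(i\pi\varphi_j)$ with $m_j > 0$ and $0 < \varphi_j \leq 1$, such that
\begin{equation}
\label{equ:Hom_order}
  \sT(c_j,c_l) \neq 0 \;\Rightarrow\; \varphi_j \geq \varphi_l.
\end{equation}
By \cite[props.\ 2.4 and 5.3]{B}, the stability conditions $(Z',\cP)$ with heart $\sH_c$ are given by arbitrary numbers $Z'(s_j)$ of this form. They are locally-finite because $\sH_c$ has finite length and finitely many simple objects. Setting $Z'(s_j) = Z(c_j)$ hence defines an injection $\All(\sT) \rightarrow \Stab(\sD)$.

The image: We have $\sT(c_j,c_l) \neq 0$ if and only if $s_j$ is a composition factor of the projective cover of $s_l$ in $\sH_c$. Considering the radical layers of the cover shows that \eqref{equ:Hom_order} is equivalent to
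\begin{equation}
\label{equ:Ext_order}
  \Ext^1(s_l,s_j) \neq 0 \;\Rightarrow\; \varphi_j \geq \varphi_l.
\end{equation}
The $n$ simple objects are always stable. If \eqref{equ:Ext_order} fails, a non-split extension $0 \rightarrow s_j \rightarrow e \rightarrow s_l \rightarrow 0$ with $\varphi_j < \varphi_l$ gives a further stable object. If it holds, then adjacent factors in a composition series can be swapped whenever the lower one has smaller phase. Each non-zero object of $\sH_c$ then has a simple subobject of phase at least its own, so only simple objects are stable.

It remains to see that a locally-finite stability condition with finitely many stable objects up to shift has a heart of finite length. Choose an $\BR$-linear form on $\BC$ which is at least $1$ on the charges of the finitely many stable objects in the heart. Each non-zero object of the heart is an iterated extension of these, so the form is at least $1$ on its charge. By additivity, this bounds the lengths of filtrations of any given object.

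The topology: Given $a \in \BR$, choose integers $k_j$ with $a < \varphi_j + k_j \leq a+1$, and set $c^a = \bigoplus_j\Sigma^{k_j}c_j$. Then $\add c^a = \cQ\big(\,]a,a+1]\,\big)$, so $c^a$ is silting. The description of $\sD(c_l,\Sigma^ks_j)$ above shows that the simple objects of $\sH_{c^a}$ are the $\Sigma^{k_j}s_j$. These are the stable objects with phases in $]a,a+1]$, so $\sH_{c^a} = \cP\big(\,]a,a+1]\,\big)$.

For two co-slicings $\cQ_1$, $\cQ_2$ with corresponding slicings $\cP_1$, $\cP_2$, preservation of the order now gives
\[
  \cQ_1(>a+\varepsilon) \subseteq \cQ_2(>a) \;\Leftrightarrow\; \cP_1(>a+\varepsilon) \subseteq \cP_2(>a).
\]
By \eqref{equ:d_Hom} and Lemma \ref{lem:interval}, the left hand inclusions for all $a$, together with those obtained by swapping the indices, express $d(\cQ_1,\cQ_2) \leq \varepsilon$. The right hand ones likewise express $d(\cP_1,\cP_2) \leq \varepsilon$ by \cite[lem.\ 6.1]{B}. So the two distances agree.

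When they are less than $\frac{1}{2}$, the co-slicings are compatible. The pairs $(c_j,s_j)$ are then unchanged up to shift, so the central charges correspond under the fixed isomorphism $\K_0(\sT) \rightarrow \K_0(\sD)$ given by $[c_j] \mapsto [s_j]$. This isomorphism matches the norms $\|\cdot\|_{\sigma}$, which are computed on the $c_j$ and on the $s_j$. Hence the injection is a homeomorphism onto its image. At a point of $\Costab(\sT)$, central charges give local charts on both sides by Theorem \ref{thm:tube}(ii) and \cite[thm.\ 1.2]{B}, and in these charts the map is a linear isomorphism.
\end{proof}

\section{Examples. Why the results are sharp}
\label{sec:examples}

This section shows that all the finite dimensional tubes occur, that (F) can fail, and that the choice of topology matters. Let $k$ be a field.

\begin{Example}
Let $J$ be finite and choose any $h_{jl} \in \BZ_{\leq 0} \cup \{-\infty\}$ for $j \neq l$. Take the graded quiver on $J$ with one arrow $j \rightarrow l$ of degree $h_{jl}$ whenever this is finite. Divide its path algebra by the paths of length two and give it the zero differential. The compact derived category of this dg algebra is Krull-Schmidt. The free module is silting, and its summands $c_j$ can be labelled so that they realise the chosen $h_{jl}$, with a suitable convention for composing paths.

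For $|J| = 2$, the values $(h_{12},h_{21}) = (-\infty,-\infty)$, $(0,-\infty)$, $(0,-1)$, $(0,0)$ give components homeomorphic to
\[
  \BR^4, \;\;\; [0,\infty[\; \times\, \BR^3, \;\;\; [0,1] \times \BR^3, \;\;\; \BR^3.
\]
So Theorem A must allow both boundaries and dimensions below $2n$.
\end{Example}

\begin{Example}
\label{exa:Cantor}
Let $R$ be the ring of locally constant $k$-valued functions on the Cantor set, and let $\sT = \Kb(\proj R)$. Consider the standard co-slicing, which is supported on $\BZ$ and has $\cQ(j) = \Sigma^j\proj R$. Integrating the rank of a projective module against a probability measure of full support gives a mass, and hence a co-stability condition.

Each idempotent $e \in R$ defines a cut of $\proj R$, into the modules annihilated by $e$ and those annihilated by $1-e$. The support of a non-zero module in $\proj R$ is a non-empty open and closed set, so it can be divided into two such sets. Therefore no non-zero object is uncut and (F) fails. By Theorem A, the component is contractible but nowhere a manifold.
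\end{Example}

\begin{Example}
\label{exa:Bergman}
Here we show that \cite[thm.\ A]{JP1}, read with its own product topology, is false without the Krull-Schmidt assumption. Consider the monoid
\[
  V = \{\, (a,b,c) \in \BZ[\sqrt{2}]^3 \mid \sqrt{a^2+b^2} \leq c \,\}.
\]
It is conical, meaning that $v + v' = 0$ implies $v = v' = 0$. The element $(0,0,1)$ is an order unit, meaning that every element is a summand of one of its multiples. By the theorem of Bergman and Dicks, every conical commutative monoid with an order unit is the monoid of finitely generated projective modules over a $k$-algebra; see \cite[thms.\ 6.2 and 6.4]{Be} and \cite[p.\ 315]{BD}. Let $R$ realise $V$ and set $\sT = \Kb(\proj R)$. Then $\K_0(\sT) = \BZ[\sqrt{2}]^3 \cong \BZ^6$.

Since $v = (\sqrt{2}-1)v + (2-\sqrt{2})v$, there are no indecomposable objects in $\proj R$. So the standard co-slicing $\cQ$ satisfies (S) vacuously. The homomorphisms
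\[
  Z_{\theta}(a,b,c) = c + a\cos\theta + b\sin\theta
\]
form a circle in $\Hom(\K_0(\sT),\BC)$. The pair $(Z_{\theta},\cQ)$ is a co-stability condition if and only if $Z_{\theta}$ is positive on $V \setminus 0$. This happens if and only if the ray through $(-\cos\theta,-\sin\theta,1)$ misses $V \setminus 0$, that is, if and only if $(\cos\theta,\sin\theta) \notin \BQ(\sqrt{2})^2$.

In the product topology, the space of co-stability conditions satisfying (S) thus has a closed subset homeomorphic to a circle with a countable dense set removed. So it is not locally compact, and is not a finite dimensional manifold with or without boundary. With the topology of Definition \ref{def:topology}, on the other hand, $\All(\sT)$ is a manifold with boundary by Theorem A(iii).
\end{Example}

\end{document}
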